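\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\begin{proof}[\bf Proof]}{\end{proof}}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{A uniform asymptotic expansion for the number of\\ strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain an asymptotic expansion, to all orders in $1/m$, for the number of
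strongly connected digraphs with $n$ vertices and $m$ arcs. It holds uniformly
over the whole range $n<m\le n^2$, and its first term has relative error
$O(1/m)$. This sharpens the first-order formulae of P\'erez-Gim\'enez and
Wormald and of Pittel. It also shows that the error in the first-order formula
has exact order $1/(m-n)$ in the very sparse case, as Pittel predicted.
\end{abstract}

\section{Introduction}\label{s:intro}

A digraph is \emph{strongly connected} if every vertex can be reached from every
other along a directed path. Let $S(n,m)$ be the number of such digraphs with
$n$ labelled vertices and $m$ arcs. Multiple arcs are forbidden, and loops are
permitted except where we speak of \emph{loop-free} digraphs. For $m>n$ put
\[
r=m-n,\qquad c=m/n,\qquad p=e^{-\la},
\]
where $\la>0$ is the root of $c=\la e^\la/(e^\la-1)$. We call $r$ the
\emph{excess}.

The two ends of the range of $m$ were understood first. Moon and
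Moser~\cite{MM} showed that almost all digraphs are strongly connected, and
Pal\'asti~\cite{Pal} located the threshold for this property at
$m=n\log n+O(n)$. Wright~\cite{Wri} treated bounded excess.
P\'erez-Gim\'enez and Wormald~\cite[Theorem~1.1]{PGW} covered the values in
between. They proved that if $r\to\infty$ and $m=O(n\log n)$, then $S(n,m)$ is
asymptotic to
\begin{equation}\label{eq:M0}
M_0=\frac{(m-1)!\,(e^\la-1)^{2n}}{2\pi\la^{2m}}\,\frac{1-cp}{1-cp^2}\,e^{-\la^2/2}.
\end{equation}
Independently, Pittel~\cite{Pit} studied loop-free digraphs with $r\to\infty$
and $m=O(n)$. His preprint gives a first-order formula with relative error
$O(r^{-1}\log^2r+n^{-1/2+\eps})$. It also states the belief that, for small
excess, the true order of the error is $1/r$.

Here we determine $S(n,m)$ up to a relative error $O(m^{-K})$, for any fixed
$K$ and with no restriction on $m>n$. Define
\begin{equation}\label{eq:M}
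M=M(n,m)=\binom{n^2}{m}\,\frac{e^{-2mp}}{(1-p)^{2r}}\,\frac{1-cp}{1-cp^2}\,
e^{(c^2-\la^2)/2}.
\end{equation}
Let $(2r)!\,(3r)!\,\sigma_r$ be the number of strongly connected multidigraphs
with $2r$ labelled vertices and $3r$ labelled arcs in which each vertex has
total degree $3$. For instance, $\sigma_1=1/2$. Put
\begin{equation}\label{eq:w}
w_r=\frac{6\pi\sigma_r}{(3r-1)!}\left(\frac{2r}{e}\right)^{2r}.
\end{equation}

\begin{thm}\label{t:main}
There are bounded sequences $f_1(r),f_2(r),\ldots$ and bounded functions
$g_1(\la),g_2(\la),\ldots$ such that for every fixed $K\ge1$, uniformly for
$n<m\le n^2$ as $n\to\infty$,
\begin{equation}\label{eq:main}
S(n,m)=M\Bigg(w_r+\sum_{j=1}^{K-1}\frac{f_j(r)+g_j(\la)}{m^j}+O(m^{-K})\Bigg).
\end{equation}
The numbers $w_r$ are positive and tend to $1$. In particular,
$S(n,m)=w_rM\,(1+O(1/m))$.
\end{thm}

When the excess is large, one can dispense with the constants $w_r$ and expand
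in powers of $1/r$.

\begin{thm}\label{t:excess}
There are functions $a_0=1,a_1,a_2,\ldots$ such that for every fixed $K\ge1$,
uniformly for $n<m\le n^2$ as $n\to\infty$,
\begin{equation}\label{eq:excess}
S(n,m)=M\Bigg(\sum_{j=0}^{K-1}\frac{a_j(\la)}{r^j}+O(r^{-K})\Bigg).
\end{equation}
Each $a_j$ is a rational function of $\la$ and $e^\la$, and is analytic on
$[0,\infty)$. For $j\ge1$ we have $a_j(\la)=O(\la^{O(1)}e^{-\la})$ as
$\la\to\infty$. Moreover, $a_1(0)=-149/54$.
\end{thm}

\paragraph{Note.}
The coefficients are given by~\eqref{eq:bj}, \eqref{eq:aj} and~\eqref{eq:fg}.
By Lemma~\ref{l:convert}, the relative error of~\eqref{eq:M0} is
$O(1/r+c^3/n)$ for $m=O(n\log n)$, and hence $O(1/r)$ for $m=O(n)$. If
$r\to\infty$ and $r=o(n)$, then
\begin{equation}\label{eq:sharp}
\frac{S(n,m)}{M_0}=1-\frac{149+o(1)}{54\,r}.
\end{equation}

For connected undirected graphs, the first-order formula is due to Bender,
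Canfield and McKay~\cite{BCM}, with another proof in~\cite{PW}. The use of a
factor such as $w_r$ to accommodate bounded excess comes from~\cite{BCM}.
De Panafieu~\cite{dP} found a complete expansion for connected graphs whose
excess is proportional to $n$. For strongly connected digraphs, Dovgal and
Nurligareev~\cite{DN} obtained complete expansions in the dense setting, where
the number of arcs is not prescribed. Generating functions for fixed excess
are studied in~\cite{Wri}, \cite[Section~29]{JKLP}
and~\cite[Section~3.4]{DPRRW}.

Our argument starts from an exact formula for the number of digraphs with no
source or sink component of excess at most $J$. It uses inclusion-exclusion on
such components, a method of Robinson~\cite{Rob} and Gessel~\cite{Ges} (see
also~\cite{dPD}). As in~\cite{dP}, grading by excess produces a large power,
to which the saddle point method applies. This is done in
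Section~\ref{s:dicores}. In Section~\ref{s:moderate} we show that, for large
$J$, very few of these digraphs fail to be strongly connected. That step
builds on an idea from~\cite[Section~4]{PGW}. Both steps are needed only when
$r$ is at least a small power of $n$ and $c=O(\log n)$. Smaller $r$ is reached
in Section~\ref{s:sparse}, by matching with a second expansion, and larger $c$
in Section~\ref{s:dense}.

In Section~\ref{s:loopfree} we obtain the corresponding results without loops.

\begin{thm}\label{t:loopfree}
Theorems~\ref{t:main} and~\ref{t:excess} hold for loop-free digraphs,
uniformly for $n<m\le n^2-n$, when $M$ is replaced by
\[
\binom{n^2-n}{m}\,\frac{e^{-2mp}}{(1-p)^{2r}}\,\frac{1-cp}{1-cp^2}\,
\exp\bigg((c^2-\la^2)\Big(\frac12+\frac1c\Big)\bigg).
\]
The coefficients $f_j$, $g_j$ and $a_j$ change, but $w_r$ and $a_1(0)$ do not.
\end{thm}

\noindent
In this case~\eqref{eq:sharp} holds with $M_0e^{-\la^2/c}$ in place of $M_0$,
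which confirms the order of error predicted by Pittel. This leading term is
that of~\cite[Theorem~1.4]{PGW}. (Formula~(1) in the preprint version
of~\cite{Pit} has $e^{-c}$ in place of $e^{-\la^2/c}$.)

\section{Basics and notation}\label{s:basics}

We write $[x]_j$ for the falling factorial, $[n]$ for $\{1,\ldots,n\}$ and
$|\theta|$ for the maximum norm of a vector $\theta$. Implicit constants may
depend on parameters described as fixed, and $n$ is assumed large. Put
\[
\ka=\frac rm=1-\frac1c,\qquad h(u)=\frac{e^u-1}{u}=\int_0^1e^{tu}\,dt .
\]
We have $c-\la=cp=1/h(\la)$, $c=\frac\la2+\frac\la2\coth\frac\la2$ and
$c^2p=(\frac\la2/\sinh\frac\la2)^2$. These give
\begin{equation}\label{eq:basic}
c\ka\le\la\le2c\ka,\qquad \la\le c,\qquad cp^2<cp\le1-\ka .
\end{equation}
Since $1-\ka=h(-\la)$, the number $\la$ is an analytic function of
$\ka\in[0,1)$. As $\ka\to0$,
\begin{equation}\label{eq:small}
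\la=2\ka+O(\ka^2),\qquad cp=1-\ka+O(\ka^2),\qquad cp^2=1-3\ka+O(\ka^2).
\end{equation}

For a fixed positive integer $A$, let $\cR(A)$ denote the range
\[
r\ge n^{1/A},\qquad c\le A\log n .
\]
In this range, a quantity is \emph{negligible} if it is $O(\exp(-r^{\gamma}))$
for some constant $\gamma>0$. It stays negligible when multiplied by
$n^{O(1)}e^{O(c^2)}$.

\subsection{Truncated Poisson distribution}

Let $Y$ satisfy $\pr(Y=j)=\la^j/((e^\la-1)j!)$ for $j\ge1$. Then
\[
\ex[Y]_j=c\la^{j-1}\quad(j\ge1),\qquad \operatorname{Var}Y=c(1-cp),\qquad
\pr(Y\ge2)=1-cp\ge\ka .
\]
The characteristic function of $Y-1$ is
$\chi(\alpha)=h(\la e^{\ii\alpha})/h(\la)$. Our saddle point integral will be
governed by
\[
\Delta=\Delta(\phi,\alpha,\beta)=1+\frac{1-\omega}{c-1},\qquad\text{where}\quad
\omega=e^{\ii\ka\phi}\chi(\alpha)\chi(\beta).
\]

\begin{lem}\label{l:Delta}
The following hold uniformly for $\la>0$.
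\begin{itemize}
\item[(a)] If $\ka\phi,\alpha,\beta\in[-\pi,\pi]$, then
$|\Delta|^2\ge1+\Omega\big(c^{-3}(\phi^2+\alpha^2+\beta^2)\big)$.
\item[(b)] At the origin, $-\log\Delta$ has gradient $\ii(1/c,1,1)$ and Hessian
$-\Sigma$, where $\Sigma$ is real, has eigenvalues $\Omega(c^{-3})$, and has
determinant $(1-cp)^2/(c\ka^2)$.
\end{itemize}
\end{lem}

\begin{pf}
The integral for $h$ gives
$|h(\la e^{\ii\alpha})|\le h(\la\max\{\cos\alpha,0\})$. Since
$(\log h)'\ge1/2$ on $[0,\infty)$ and $\la\ge\ka$, it follows that
$|\chi(\alpha)|\le e^{-\ka\alpha^2/20}$. Put
$\zeta=\Delta-1=(1-\omega)/(c\ka)$. Then
\[
\operatorname{Re}\zeta\ge\frac{1-|\omega|}{c\ka}
=\Omega\big((\alpha^2+\beta^2)/c\big).
\]
Also $|1-\chi(\alpha)|\le|\alpha|\,\ex(Y-1)=c\ka|\alpha|$, so
\[
2\ka|\phi|/\pi\le|1-e^{\ii\ka\phi}|\le|1-\omega|+|1-\chi(\alpha)\chi(\beta)|
\le c\ka(|\zeta|+|\alpha|+|\beta|).
\]
These two bounds and $|\Delta|^2-1=2\operatorname{Re}\zeta+|\zeta|^2$ give~(a).

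For (b), let $\pr(N=j)=\ka c^{-j}$ for $j\ge0$. Given $N$, let $X$ and $X'$ be
independent sums of $N$ independent copies of $Y-1$. The vector
$(\ka N,X,X')$ has characteristic function $\ex\,\omega^N=1/\Delta$ and mean
$(1/c,1,1)$, and $\Sigma$ is its covariance matrix. The variables $\ka N$,
$X-(c-1)N$ and $X'-(c-1)N$ are uncorrelated, with variances $1/c$,
$(1-cp)/\ka$ and $(1-cp)/\ka$. This gives the determinant. The eigenvalue
bound follows from~(a) on letting $(\phi,\alpha,\beta)\to0$.
\end{pf}

\subsection{Laplace's method}

We need a version of this standard method that records the dependence on a
parameter.

\begin{lem}\label{l:Laplace}
Fix $d$ and $K$, and let $L\ge2$. Let $\Phi(\theta)$ and $\cA(\theta,\eps)$,
with $\theta\in\mathbb C^d$, be analytic and bounded in modulus by $L$ for
$|\theta|,|\eps|\le1/L$. Suppose that
$\Phi(\theta)=-\frac12\theta^T\Sigma\theta+\Phi_3(\theta)$, where $\Phi_3$ has
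no terms of degree less than $3$, and $\Sigma$ is real and symmetric with
eigenvalues at least $1/L$. Let $\Theta$ be a centred Gaussian vector with
covariance $\Sigma^{-1}$, and put
\begin{equation}\label{eq:bj}
b_j=\ex\,[t^{2j}]\,\cA(t\Theta,t^2)\exp\big(t^{-2}\Phi_3(t\Theta)\big).
\end{equation}
Then $|b_j|\le L^{O(1)}$ for fixed $j$. If $r\to\infty$ and
$L\le(\log r)^{O(1)}$, then
\[
\int_{\theta\in\mathbb R^d,\ |\theta|\le r^{-2/5}}
e^{r\Phi(\theta)}\cA(\theta,1/r)\,d\theta
=\frac{(2\pi/r)^{d/2}}{\sqrt{\det\Sigma}}
\Bigg(\sum_{j<K}\frac{b_j}{r^j}+O\big(L^{O(1)}r^{-K}\big)\Bigg).
\]
\end{lem}

\begin{pf}
Put $F(t,\vartheta)=\cA(t\vartheta,t^2)\exp(t^{-2}\Phi_3(t\vartheta))$. The
integral equals the stated prefactor times
$\ex\big(F(r^{-1/2},\Theta)1_{|\Theta|\le r^{1/10}}\big)$. Cauchy's estimates
give $\Phi_3(\theta)=O(L^4|\theta|^3)$ for $|\theta|\le1/(2L)$. Hence $F$ is
analytic in $t$, and is $O(L)$, for $|t|\le t_0:=L^{-4}(1+|\vartheta|)^{-3}$.
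The coefficient $[t^j]F$ is therefore $O(Lt_0^{-j})$. It is a polynomial in
$\vartheta$, and is odd when $j$ is odd.

For $|\vartheta|\le r^{1/10}$ we have $r^{-1/2}\le t_0/2$, so the terms with
$j\ge2K$ contribute $O(Lt_0^{-2K}r^{-K})$ to $F(r^{-1/2},\vartheta)$. Now take
expectations. Each fixed moment of $|\Theta|$ is at most $L^{O(1)}$, and
$\pr(|\Theta|>r^{1/10})\le2d\exp(-r^{1/5}/(2L))$. So the Cauchy--Schwarz
inequality allows us to drop the indicator from the terms with $j<2K$.
\end{pf}

\subsection{Hearts}

For $k\ge-1$ let $W_k(x)=\sum_{n\ge1}S(n,n+k)x^n/n!$. Thus $W_{-1}(x)=x$ and
$W_0(x)=-\log(1-x)$. Following~\cite{PGW}, the \emph{heart} of a strongly
connected digraph of positive excess is the multidigraph left after suppressing
all vertices of total degree~$2$. The resulting decomposition is classical
(see~\cite{Wri,JKLP,DPRRW}). We need it with bounds that are uniform in the
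excess.

\begin{lem}\label{l:heart}
For $r\ge1$,
\[
W_r(x)=\sum_{\ell=1}^{2r}\sum_{j=0}^{\ell+r}\sigma_{r,\ell,j}\,x^\ell
\Big(\frac{x}{1-x}\Big)^{\ell+r-j},
\]
where the coefficients are rational, $\sigma_{r,2r,0}=\sigma_r>0$ and
$0\le\sigma_{r,\ell,j}\le(6r^2)^{2r-\ell+j}\sigma_r$. In particular,
$(1-x)^{3r}W_r(x)$ is a polynomial whose value at $1$ is $\sigma_r$.
\end{lem}

\begin{pf}
Let $\mathcal H_\ell$ be the set of strongly connected multidigraphs with
$\ell$ labelled vertices, $\ell+r$ labelled arcs and all total degrees at
least $3$. It is empty for $\ell>2r$. Let $\ell!\,(\ell+r)!\,\sigma_{r,\ell,j}$
count the members of $\mathcal H_\ell$ with $j$ marked arcs, no two of which
have the same tail and the same head. A digraph is obtained from its heart by
leaving such a set of arcs alone and subdividing each other arc at least once.
The vertices and arcs of the heart can be labelled in $\ell!\,(\ell+r)!$ ways,
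so the formula follows.

If $\ell<2r$, each member of $\mathcal H_\ell$ has a vertex $v$ of total degree
at least $4$. If $v$ has outdegree at least $2$, move the tails of two of its
out-arcs to a new vertex $v'$ and add the arc $vv'$. Otherwise do the same with
directions reversed. Give the new vertex and arc the largest labels. The result
lies in $\mathcal H_{\ell+1}$, and contracting the new arc undoes the
operation. Hence $1=|\mathcal H_1|\le\cdots\le|\mathcal H_{2r}|$, and
\[
\sigma_{r,\ell,j}\le(3r)^j\frac{|\mathcal H_{2r}|}{\ell!\,(\ell+r)!}
\le(3r)^j(6r^2)^{2r-\ell}\sigma_r. \qedhere
\]
\end{pf}

\section{Asymptotic enumeration of dicores of level $J$}\label{s:dicores}

A \emph{dicore} is a digraph whose in- and outdegrees are all positive. A
strong component is a \emph{sink} if no arc leaves it, a \emph{source} if no
arc enters it, and \emph{terminal} in either case. For fixed $J\ge0$, a digraph
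has \emph{level $J$} if each of its terminal components has excess greater
than $J$. Such a digraph is a dicore, because a vertex of in- or outdegree $0$
is a terminal component of excess $-1$. Let $D_J(n,m)$ count the digraphs of
level $J$ with $n$ vertices and $m$ arcs. Define
\begin{align*}
V(x,y)&=\sum_{k=0}^J(e^y-1)^k\,W_k\big(xh(y)\big),\\
Q(x,u,v,y)&=\exp\big(V(x,y)-V(xe^u,y)-V(xe^v,y)\big),\\
\Psi(x,u,v,y)&=e^yh(y)^{-m-1}Q(x,u,v,y)=\sum_{j\ge0}\Psi_j(x,u,v)\,y^j .
\end{align*}

\begin{lem}\label{l:exact}
For all $m>n\ge1$,
\[
D_J(n,m)=n!\sum_{j=0}^r(r-j)!\,[x^nu^{r-j}v^{r-j}]\,
\frac{\Psi_j(x,u,v)}{\big(1-xh(u)h(v)\big)^{r-j+1}} .
\]
\end{lem}

\begin{pf}
Let $z$ mark vertices (exponentially) and $s$ mark arcs. The strongly connected
digraphs of excess at most $J$ have generating function
$F(z)=\sum_{k=-1}^Js^kW_k(zs)$. The indicator that a digraph has level $J$ is
\[
\prod_C(1-1_{C\text{ is a sink}})(1-1_{C\text{ is a source}}),
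\]
where $C$ runs over its strong components of excess at most $J$. Expanding the
product selects three disjoint families of these components: sinks with weight
$-1$ each, sources with weight $-1$ each, and components that are both, with
weight $+1$ each. Let the families cover vertex sets $X_1,X_2,X_3$
respectively. Let $X_0$ be the set of remaining vertices, and put $n_i=|X_i|$.
The arcs outside the selected components form an arbitrary subset of
$(X_0\cup X_2)\times(X_0\cup X_1)$.

Put $s=e^y-1$, and define a linear operator $\cL$ on series in $u,v$ by
$\cL(u^iv^j)=1_{i=j}\,j!\,y^j$. Then $\cL e^{au+bv}=(1+s)^{ab}$, so these arcs
contribute $\cL e^{(n_0+n_2)u+(n_0+n_1)v}$. The generating function of
digraphs of level $J$ is therefore
\begin{equation}\label{eq:gf}
\cL\exp\big(ze^{u+v}-F(ze^u)-F(ze^v)+F(z)\big).
\end{equation}
A change of variable in the residue shows that
$[s^m]T=[y^m]\,e^yh(y)^{-m-1}T$ for any power series $T$. Now put $z=x/y$, so
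that $F(z)=z+V(x,y)$. Write $H=h(u)h(v)$. Since
$e^{u+v}-e^u-e^v+1=uvH$, we obtain
\[
\frac{D_J(n,m)}{n!}=[x^ny^r]\,\cL\big(e^{xuvH/y}\,\Psi\big)
=\sum_{j=0}^r\sum_{l\ge0}\frac{(r-j+l)!}{l!}\,
[x^nu^{r-j}v^{r-j}]\,(xH)^l\Psi_j .
\]
These formal operations are valid because each coefficient of $x^n$ involves
only finitely many negative powers of $y$. Summing over $l$ gives the lemma.
\end{pf}

A dicore of excess $r$ cannot have two strong components of excess at least
$r$, so $S(n,n+r)=D_{r-1}(n,n+r)$. Thus the lemma also determines $W_r$ and
$\sigma_r$ recursively. For example, $S(n,n+1)=n!\,(n+2)(n-1)/4$.

The saddle point calculation will produce the leading term
\[
M_1=\frac{n!\sqrt c}{2\pi m}\,(cp^2)^{-n}\Big(\frac{m}{e\la^2}\Big)^r\,
\frac{1-cp}{1-cp^2}\,e^{-\la^2/2}.
\]

\begin{lem}\label{l:convert}
For $1<c=O(\log n)$ we have $M_0/M=1+O(c^3/n)$. There are also
$\pi_j\in\Q[c,1/c]$, with $\pi_0=1$, such that for fixed $K$
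\[
M_1/M=\sum_{j<K}\pi_j(c)\,n^{-j}+O\big(c^{O(1)}n^{-K}\big).
\]
\end{lem}

\begin{pf}
Let $\St(n)=n!\,(e/n)^n/\sqrt{2\pi n}$. From $(cp^2)^{-1}=c\,h(\la)^2$ and
$e^{-2mp}(1-p)^{-2r}=(c/(e\la))^{2m}(e^\la-1)^{2n}$ we get
\[
\frac{M_1}{M_0}=\frac{\St(n)}{\St(m)},\qquad
\frac{M_0}{M}=\St(m)^2\exp\Bigg(-\frac{c^2}2+
\sum_{l\ge1}\frac1{l\,n^{2l}}\sum_{i=0}^{m-1}i^l\Bigg).
\]
The term $l=1$ equals $c^2/2-c/(2n)$. The $l$th term is at most
$c^{l+1}n^{1-l}$, and is $n^{1-l}$ times a polynomial in $c$ and $1/n$ with
rational coefficients. Stirling's series now gives both statements.
\end{pf}

\begin{prop}\label{p:level}
There are functions $a_j\in\Q(\la,e^\la)$, analytic on $[0,\infty)$, with
$a_0=1$ and $a_j=O(c^{O(1)})$, such that the following holds. For fixed $A$ and
$J\ge K\ge1$, uniformly in $\cR(A)$,
\[
D_J(n,m)=M\Bigg(\sum_{j<K}\frac{a_j(\la)}{r^j}+O\big(c^{O(1)}r^{-K}\big)\Bigg).
\]
\end{prop}

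\begin{pf}
We first bound $\Psi$ on the polydisc $|x|\le cp^2$, $|u|,|v|\le\la$,
$|y|\le20\la^2/m$. By~\eqref{eq:basic} we have
$|y|\le80c^2\ka^3/r=o(\ka^3)$. So the three arguments
\begin{equation}\label{eq:args}
xh(y),\qquad xe^uh(y),\qquad xe^vh(y)
\end{equation}
of the functions $W_k$ have modulus at most $1-\ka/2$. By Lemma~\ref{l:heart},
the terms with $k\ge1$ in the exponent of $Q$ are $O((|y|/\ka^3)^k)=O(1)$.
Hence $Q=O(1/\ka)$. Since $\log h(y)=O(|y|)$, the function $\Psi$ is analytic
on the polydisc and bounded there by some $\Lambda=\ka^{-1}e^{O(c^2)}$.
Cauchy's estimate and the inequality $[r]_j\ge(r!)^{j/r}$ give
\begin{equation}\label{eq:Psij}
|\Psi_j\,(\ka uv)^j|\le\Lambda(r/20)^j\quad(j\ge0),\qquad
1/[r]_j\le(e/r)^j\quad(0\le j\le r).
\end{equation}

Apply Cauchy's formula to Lemma~\ref{l:exact}, with
\begin{equation}\label{eq:torus}
x=cp^2e^{\ii\ka\phi},\qquad u=\la e^{\ii\alpha},\qquad v=\la e^{\ii\beta}.
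\end{equation}
Inside this torus $|xh(u)h(v)|\le1/c<1$, and on it $1-xh(u)h(v)=\ka\Delta$.
Thus
\begin{equation}\label{eq:Cauchy}
D_J(n,m)=\frac{n!\,r!}{(2\pi)^3(cp^2)^n(\ka\la^2)^r}
\iiint\frac{e^{-\ii r(\phi/c+\alpha+\beta)}}{\Delta^{r+1}}
\sum_{j=0}^r\frac{\Psi_j\,(\ka uv\Delta)^j}{[r]_j}\,d\phi\,d\alpha\,d\beta,
\end{equation}
where $\ka\phi,\alpha,\beta\in[-\pi,\pi]$. We evaluate this in three steps.

\medskip\noindent
\emph{Step 1: localisation.}
Since $|\Delta|\ge1$, \eqref{eq:Psij} bounds the integrand by
\[
\Lambda\sum_{j=0}^r7^{-j}|\Delta|^{j-r-1}
=O\big(\Lambda\min\{|\Delta|,2\}^{-r}\big).
\]
By Lemma~\ref{l:Delta}(a), this is $O(\Lambda)\exp(-\Omega(r^{1/5}/c^3))$
outside the cube $|\phi|,|\alpha|,|\beta|\le r^{-2/5}$. The domain has volume
$O(1/\ka)$, so the integral outside the cube is negligible. Inside the cube,
$|\Delta-1|\le|\phi|+|\alpha|+|\beta|$, and so $|\Delta|\le2$.

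\medskip\noindent
\emph{Step 2: summation over $j$.}
The sum in~\eqref{eq:Cauchy} has heavy cancellation when $c$ is large, so we
convert it to an integral. Let $\Gamma$ have density $t^re^{-t}/r!$ on $t>0$.
Then $\ex\,\Gamma^{-j}=1/[r]_j$ for $0\le j\le r$. The event
$\cE=\{|\Gamma/r-1|\le r^{-2/5}\}$ fails with probability
$\exp(-\Omega(r^{1/5}))$. For $j\le r/2$, the Cauchy--Schwarz inequality gives
\[
\big|1/[r]_j-\ex(\Gamma^{-j}1_\cE)\big|\le(e/r)^j\,\pr(\overline{\cE})^{1/2}.
\]
Also $\ex(\Gamma^{-j}1_\cE)\le(e/r)^j$ for all $j$. By~\eqref{eq:Psij}, the
terms with $j>r/2$ contribute $O(\Lambda(2/7)^{r/2})$ with either choice of
weights. So, inside the cube, the sum in~\eqref{eq:Cauchy} differs negligibly
from $\ex\big(\Psi(x,u,v,\ka uv\Delta/\Gamma)1_\cE\big)$.

Write $\Gamma=r(1+\tau)$ and $\theta=(\phi,\alpha,\beta,\tau)$. With $x,u,v$ as
in~\eqref{eq:torus} and a new variable $\eps$, define
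\begin{gather*}
U=\frac{uv\Delta}{1+\tau},\qquad y=\eps\ka U,\\
\Phi(\theta)=-\log\Delta-\ii(\phi/c+\alpha+\beta)+\log(1+\tau)-\tau,\\
\cA(\theta,\eps)=\frac{e^y}{\Delta\,h(y)}
\exp\Big(-U\,\frac{\log h(y)}{y}\Big)\,Q(x,u,v,y).
\end{gather*}
The functions $\Phi$ and $\cA$ depend on $n$ and $m$ only through $\la$. When
$\eps=1/r$ we have $y=\ka uv\Delta/\Gamma$ and $my=U$, so $\cA=\Psi/\Delta$.
Consequently
\begin{equation}\label{eq:four}
D_J(n,m)=\frac{n!\,r}{(2\pi)^3}\,(cp^2)^{-n}\Big(\frac m{e\la^2}\Big)^r
\Bigg(\int_{|\theta|\le r^{-2/5}}e^{r\Phi(\theta)}\cA(\theta,1/r)\,d\theta
+\text{negligible}\Bigg).
\end{equation}

\medskip\noindent
\emph{Step 3: expansion.}
Put
\[
\cA_0=\cA(0,0)=e^{-\la^2/2}\,\frac{(1-cp)^2}{1-cp^2}\ge\ka^2e^{-c^2}.
\]
For any $\la>0$, consider complex $\theta$ and $\eps$ with
$|\theta|,|\eps|\le\delta:=\gamma c^{-4}$, where $\gamma>0$ is a small
constant. By~\eqref{eq:basic}, both $u-\la$ and $v-\la$ are $O(c\ka\delta)$.
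The integral for $h$ gives $|h(u)/h(\la)-1|\le e^{|u-\la|}-1$. It follows that
\[
\Delta=1+O(\delta),\qquad U=\la^2(1+O(\delta)),\qquad y=O(\gamma\ka^3c^{-2}),
\qquad U\,\frac{\log h(y)}y=\frac{\la^2}2+O(1).
\]
The arguments~\eqref{eq:args} are within $O(\gamma\ka)$ of $cp^2$, $cp$ and
$cp$ respectively. So their distances from $1$ are within a factor $2$ of the
values at the origin, and the terms with $k\ge1$ in the exponent of $Q$ are
again $O(1)$. Thus $\Phi$ and $\cA/\cA_0$ are analytic and $O(1)$ on this
polydisc, uniformly in $\la$.

By Lemma~\ref{l:Delta}(b), we may apply Lemma~\ref{l:Laplace} to $\Phi$ and
$\cA/\cA_0$, with $d=4$, $L=O(c^4)$ and matrix $\Sigma\oplus(1)$. Let
$b_j(\la)$ be the coefficients~\eqref{eq:bj}. Then~\eqref{eq:four} becomes
\[
D_J(n,m)=M_1\Bigg(\sum_{j<K}\frac{b_j(\la)}{r^j}+O\big(c^{O(1)}r^{-K}\big)\Bigg),
\]
where $b_0=1$ and $b_j=O(c^{O(1)})$ for all $\la>0$. Since $W_k$ enters $\cA$
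with a factor $\eps^k$, the function $b_j$ is the same for all $J\ge j$.

The Taylor coefficients of $\Phi$ and $\cA/\cA_0$ in the variables
$\ii\phi,\ii\alpha,\ii\beta,\tau,\eps$ lie in $\Q(\la,e^\la)$. So do the
moments of $(\ii\Theta_1,\ii\Theta_2,\ii\Theta_3,\Theta_4)$, and therefore so
does $b_j$. In particular $b_j$ is meromorphic, and the bound
$b_j=O(c^{O(1)})$ rules out poles on $[0,\infty)$. The proposition now follows
from Lemma~\ref{l:convert} and $1/n=(c-1)/r$, with
\begin{equation}\label{eq:aj}
a_j(\la)=\sum_{i=0}^j(c-1)^i\,\pi_i(c)\,b_{j-i}(\la).\qedhere
\end{equation}
\end{pf}

\section{Moderately sparse case: $r\ge n^{1/A}$ and $c=O(\log n)$}
\label{s:moderate}

We now transfer the expansion from $D_J(n,m)$ to $S(n,m)$.

\begin{prop}\label{p:moderate}
For fixed $A$ and $K$, uniformly in $\cR(A)$,
\[
S(n,m)=M\Bigg(\sum_{j<K}\frac{a_j(\la)}{r^j}+O\big(c^{O(1)}r^{-K}\big)\Bigg).
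\]
\end{prop}

Let $B(\nu,\mu)$ count the pairs $(G,X)$ in which $G$ is a dicore with $n$
vertices and $m$ arcs, and $X$ is the vertex set of a sink component of $G$
with $\nu$ vertices and $\mu$ arcs. Put
\[
k=\mu-\nu,\qquad q=\mu/m,\qquad Z=m!\,(e^\la-1)^{2n}\la^{-2m}.
\]
The next lemma separates the conditions that $X$ imposes on the tails and on
the heads of arcs, in the manner of~\cite[Section~4]{PGW}.

\begin{lem}\label{l:product}
Let $Y_1,\ldots,Y_n$ be independent copies of $Y$. Given these, let the $Y_i'$
be independent with distributions $\mathrm{Bin}(Y_i,q)$. Put
$R_i=\max\{Y_i'-1,0\}$ and $R=\sum_{i=1}^nR_i$. Then for $k\ge1$,
\[
B(\nu,\mu)\le(m+1)\,Z\,\pr(Y_1+\cdots+Y_\nu=\mu)\,\pr(R=k).
\]
\end{lem}

\begin{pf}
Labelling the arcs of $G$ gives two surjections
$\mathrm{tail},\mathrm{head}:[m]\to[n]$. The set $E$ of labels of arcs inside
$X$ satisfies $\mathrm{tail}^{-1}(X)=E$ and $\mathrm{head}(E)=X$. The number of
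surjections meeting either condition depends only on $|X|$ and $|E|$. Absorbing
the choice of $E$ in the first count and the choice of $X$ in the second, we
get
\[
m!\,B(\nu,\mu)\le
\#\{\mathrm{tail}:|\mathrm{tail}^{-1}([\nu])|=\mu\}\cdot
\#\{\mathrm{head}:|\mathrm{head}([\mu])|=\nu\}.
\]
There are $Z_1\pr(Y_i=d_i\text{ for all }i)$ surjections with fibre sizes
$d_1,\ldots,d_n$, where $Z_1=m!\,(e^\la-1)^n\la^{-m}$. So the first factor is
at most $Z_1\pr(Y_1+\cdots+Y_\nu=\mu)$.

In the second factor, replace $[\mu]$ by a random set $E$ containing each label
independently with probability $q$. We have $\pr(|E|=\mu)\ge1/(m+1)$, since
$\mu$ is the mode. Given the fibre sizes, $|E|-|\mathrm{head}(E)|$ has the
conditional distribution of $R$. So the second factor is at most
$(m+1)Z_1\pr(R=k)$. Finally, $Z_1^2=m!\,Z$.
\end{pf}

\begin{proof}[\bf Proof of Proposition~\ref{p:moderate}]
Take $J=10A+2K$. Since $r>J$ for large $n$, every digraph counted by $S(n,m)$
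has level $J$. A digraph that is not strongly connected has two different
terminal components, and one of them contains at most $m/2$ arcs. Reversing all
arcs if necessary, we see that
\[
0\le D_J(n,m)-S(n,m)\le2\sum_{k>J,\ q\le1/2}B(\nu,\mu).
\]
We will show that each term satisfies
\begin{equation}\label{eq:goal}
B(\nu,\mu)=O\big(m^3r^{-J/2}M_0\big).
\end{equation}
There are at most $m^2$ terms, $m\le2r^A$ and $M_0\sim M$. So~\eqref{eq:goal}
makes the sum $O(r^{-K}M)$, and Proposition~\ref{p:level} finishes the proof.
Note that $Z=O(m^2e^{c^2}M_0)$ and $n\la\le2r$, by~\eqref{eq:basic}.

\medskip\noindent
\emph{Case 1: $r^{-3/4}\le q\le1/2$.}

Here the two events in Lemma~\ref{l:product} cannot both be likely. As
$\pr(Y\ge2)\ge\ka$,
\[
\ex R_1=cq-1+\ex(1-q)^Y\le q(c-1)-q\ka/2,
\]
so $\ex R\le qr-qr/(2c)$. Let $0<t\le1/c$. Then
\[
\ex\big(R_1^2e^{tR_1}\big)\le\ex\big([Y_1']_2\,e^{tY_1'}\big)
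=q^2c\la\exp\big(2t+\la q(e^t-1)\big)=O(qc\la).
\]
Using $e^x\le1+x+x^2e^x$ for $x\ge0$, and Markov's inequality, we obtain
\[
\pr(R=k)\le\exp\big(t(qr-k)-tqr/(2c)+O(t^2cqr)\big).
\]
For the other event, apply Markov's inequality to
$\exp\big(-(t/c)\sum_{i\le\nu}(Y_i-1)\big)$. We have $\ex(Y-1)^2\le c\la$,
$\nu\le qm$ and $k-\nu(c-1)=c(k-qr)$. Hence
\[
\pr(Y_1+\cdots+Y_\nu=\mu)\le\exp\big(t(k-qr)+O(t^2qr)\big).
\]
Take $t$ to be a small constant times $c^{-2}$. The product of the two bounds
is then $\exp(-\Omega(qr/c^3))$. Since $qr\ge r^{1/4}$, the ratio
$B(\nu,\mu)/M_0$ is negligible.

\medskip\noindent
\emph{Case 2: $q<r^{-3/4}$ and $c\le120$.}

Put $z=\sqrt r$, so that $zq\la\le1$ for large $n$. Then
\[
\ex z^{R_1}\le1+\sum_{j\ge2}z^{j-1}\,\ex\binom{Y_1'}{j}
=1+cq\sum_{j\ge2}\frac{(zq\la)^{j-1}}{j!}\le1+zq^2c\la .
\]
Thus $\ex z^R\le\exp(2czq^2r)=O(1)$, and $\pr(R=k)=O(r^{-k/2})$. Now
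Lemma~\ref{l:product} gives~\eqref{eq:goal}.

\medskip\noindent
\emph{Case 3: $q<r^{-3/4}$ and $c>120$.}

The factor $e^{c^2}$ is now too costly, so we compare directly with the number
$D(n,m)$ of dicores. By~\cite[Theorem~1.2]{PGW}, for $r\to\infty$ and
$m=O(n\log n)$,
\[
D(n,m)\sim\frac{Ze^{-\la^2/2}}{2\pi m(1+\la-c)}.
\]
In the present case this is $O(M_0)$. Also $\nu<\mu\le2r^{1/4}=o(n)$.

Fix a set $X$ of size $\nu$ and a subset $X'\subseteq X$ of size $b$. Let $\cF$
be the set of digraphs with $m-\mu$ arcs in which $X$ is the set of vertices
of outdegree $0$ and $X'$ is the set of vertices of indegree $0$. If $(G,X)$ is
counted by $B(\nu,\mu)$, then deleting the arcs inside $X$ leaves a member of
$\cF$, for some $X'$.

In each member of $\cF$, protect a set of at most $2n$ arcs that includes an
in-arc and an out-arc at each vertex, wherever these exist. Then do the
following:
\begin{itemize}
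\item delete $\nu+b$ unprotected arcs;
\item give each vertex of $X$ two out-arcs with heads outside $X$;
\item give each vertex of $X'$ one in-arc with tail outside $X$.
\end{itemize}
The result is a dicore with $m-k$ arcs. The number of ways to perform the
operation is at least
\[
\frac{(m/2)^{\nu+b}}{(\nu+b)!}\,(n^2/4)^\nu\,(n/2)^b .
\]
The added arcs can be recognised in the result, as they are all the out-arcs of
$X$ and all the in-arcs of $X'$. So each dicore arises in at most
$n^{2(\nu+b)}/(\nu+b)!$ ways. Therefore
\[
|\cF|\le\Big(\frac8{cn}\Big)^\nu\Big(\frac4c\Big)^bD(n,m-k)
\le\Big(\frac8{cn}\Big)^\nu D(n,m-k).
\]
Adding an arc to a dicore gives a dicore, so
$(n^2-j)D(n,j)\le(j+1)D(n,j+1)$. Hence $D(n,m-k)\le(2c/n)^kD(n,m)$. There are
at most $(2en/\nu)^\nu$ choices of $X$ and $X'$, and at most
$\binom{\nu^2}{\mu}\le(e\nu)^{\nu+k}$ choices of the arcs inside $X$. Thus
\[
B(\nu,\mu)\le\Big(\frac{16e^2}c\Big)^\nu\Big(\frac{2e\nu c}n\Big)^kD(n,m)
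\le r^{-k/2}D(n,m),
\]
because $16e^2<120$ and $cr^{3/4}=o(n)$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Very sparse case: $m\ge r^5$}\label{s:sparse}

For small excess, Lemma~\ref{l:heart} gives a second expansion, in powers
of~$\ka$.

\begin{lem}\label{l:inner}
There are sequences $\rho_i(r)$, with $\rho_0(r)=w_r$, such that for fixed
$I\ge1$, uniformly for $m\ge r^5$,
\[
S(n,m)/M=\sum_{i<I}\rho_i(r)\ka^i+O\big(w_r(r^2\ka)^I\big).
\]
\end{lem}

\begin{pf}
Put $\eta=r^2\ka=r^3/m$, which is at most $m^{-2/5}$. Call a quantity
\emph{regular} if, for every fixed $I$, it equals
$1+\sum_{0<i<I}\beta_i(r)\eta^i+O(\eta^I)$ for some bounded sequences
$\beta_i$. Products and quotients of regular quantities are regular. It
suffices to show that $S(n,m)/(w_rM)$ is regular.

Write $d=2r-\ell+j$. Since $n>2r$, Lemma~\ref{l:heart} gives
$S(n,m)=n!\sum\sigma_{r,\ell,j}\binom{n-\ell-1}{3r-1-d}$, where the sum is over
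the pairs $(\ell,j)$ with $d<3r$. Hence
\begin{equation}\label{eq:Sreg}
\frac{(3r-1)!\,S(n,m)}{n!\,\sigma_r\,m^{3r-1}}
=\sum_{\ell,j}\frac{\sigma_{r,\ell,j}\,[3r-1]_d}{\sigma_r\,r^{3d}}\;\eta^d
\prod_{i=1}^{3r-1-d}\Big(1-\frac{r+\ell+i}m\Big).
\end{equation}
The fraction before $\eta^d$ is at most $18^d$, and equals $1$ when $d=0$. At
most $d+1$ pairs have a given $d$. The product is a polynomial in $1/m$ whose
coefficient of $m^{-t}$ has modulus at most $(18r^2)^t$. So~\eqref{eq:Sreg} is
regular.

Next,
\[
M_1=\frac{n!\,m^{3r-1}}{6\pi}\Big(\frac e{2r}\Big)^{2r}
\exp\big(rF_1(\ka)+F_2(\ka)\big),
\]
where
\[
F_1=-\frac{1-\ka}\ka\log(cp^2)-2\log\frac\la{2\ka}-3,\qquad
F_2=\log\frac{3\sqrt c\,(1-cp)}{1-cp^2}-\frac{\la^2}2 .
\]
By~\eqref{eq:small}, both functions are analytic at $\ka=0$ and vanish there,
so the exponential is regular. So is $M_1/M$, by Lemma~\ref{l:convert} with
$c=1/(1-\ka)$ and $1/n=c/m$. The lemma follows from~\eqref{eq:w}.
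\end{pf}

This argument bounds $\rho_i(r)$ only by $O(w_rr^{2i})$. We obtain much more by
comparing the two expansions where both are valid. Let $a_{i,j}$ be the
coefficient of $\ka^i$ in the Taylor series of $a_j(\la)$ at $\ka=0$.

\begin{lem}\label{l:match}
For fixed $i\ge0$ and $K\ge1$, and all $r\ge1$,
\[
\rho_i(r)=\sum_{j<K}a_{i,j}\,r^{-j}+O(r^{-K}).
\]
In particular, $w_r\to1$.
\end{lem}

\begin{pf}
We may assume that $r$ is large. Let $m=r^s$ for a fixed integer $s\ge5$, so
that $\ka=r^{1-s}$. Then Lemma~\ref{l:inner} applies, and so does
Proposition~\ref{p:moderate} with $A=s$. Their leading terms show that
$w_r\to1$.

Now use induction on $i$, for all $K$ at once. Choose $s=K+2i+5$ and
$K'=K+i(s-1)$. Equating the two expansions gives
\[
\sum_{l=0}^i\ka^l\Bigg(\rho_l(r)-\sum_{j<K'}a_{l,j}\,r^{-j}\Bigg)
=O\big(r^{-K'}+r^{2i+2}\ka^{i+1}\big)=O(\ka^ir^{-K}).
\]
By induction, the terms with $l<i$ are $O(r^{-K'})=O(\ka^ir^{-K})$. Dividing by
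$\ka^i$ completes the proof.
\end{pf}

The coefficients in Theorem~\ref{t:main} are defined by
\begin{equation}\label{eq:fg}
f_i(r)=r^i\Bigg(\rho_i(r)-\sum_{j<i}a_{i,j}\,r^{-j}\Bigg),\qquad
g_j(\la)=\ka^{-j}\Bigg(a_j(\la)-\sum_{i\le j}a_{i,j}\,\ka^i\Bigg).
\end{equation}
Each $f_i$ is bounded by Lemma~\ref{l:match}, and each $g_j$ is analytic on
$[0,\infty)$. Also $f_0=w_r$ and $g_0=0$. Since $1/m=\ka/r$, the approximation
to $S(n,m)/M$ in~\eqref{eq:main} is
\begin{equation}\label{eq:CK}
C_K:=\sum_{j<K}\frac{f_j(r)+g_j(\la)}{m^j}
=\sum_{i<K}\rho_i(r)\ka^i+\sum_{j<K}\frac{a_j(\la)}{r^j}
-\sum_{i,j<K}a_{i,j}\frac{\ka^i}{r^j}.
\end{equation}
This is the usual composite of two matched expansions: their sum, less their
common part.

Suppose that $m\ge r^5$, so that $(r^2\ka)^{3K}\le m^{-K}$. Apply
Lemma~\ref{l:inner} with $I=3K$, and expand each $a_j$ in~\eqref{eq:CK} to the
same order in $\ka$. By Lemma~\ref{l:match},
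\[
\frac{S(n,m)}M-C_K=\sum_{K\le i<3K}\ka^i
\Bigg(\rho_i(r)-\sum_{j<K}a_{i,j}\,r^{-j}\Bigg)+O(m^{-K})=O(m^{-K}).
\]
That lemma also gives $C_K=\sum_{j<K}a_j(\la)r^{-j}+O(r^{-K})$. Thus
\eqref{eq:main} and~\eqref{eq:excess} hold for $m\ge r^5$.

We finish the section by evaluating the first correction.

\begin{lem}\label{l:a1}
We have $a_1(0)=-149/54$.
\end{lem}

\begin{pf}
By~\eqref{eq:aj}, $a_1(0)=b_1(0)$. By~\eqref{eq:bj},
$b_1=b_1^*+\partial_\eps\log\cA(0,0)$, where $b_1^*$ is the coefficient
obtained from the amplitude $\cA(\theta,0)/\cA_0$. As $\la\to0$,
Lemma~\ref{l:heart} and~\eqref{eq:small} give
\[
\partial_\eps\log\cA(0,0)=\ka\la^2\big(W_1(cp^2)-2W_1(cp)+O(1/\ka)\big)
\to4\sigma_1\Big(\frac1{27}-2\Big)=-\frac{106}{27}.
\]

Put $\xi=3-\ii\phi$. As $\la\to0$ we have $\det\Sigma\to1$ and, uniformly in a
complex neighbourhood of the origin,
\[
\Delta\to\xi-e^{\ii\alpha}-e^{\ii\beta},\qquad
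\frac{\cA(\theta,0)}{\cA_0}\to
\frac{3(\xi-2e^{\ii\alpha})(\xi-2e^{\ii\beta})}
{\xi\,(\xi-e^{\ii\alpha}-e^{\ii\beta})}.
\]
Let $I_r$ be the integral of $e^{r\Phi}\cA(\theta,0)/\cA_0$, formed with these
limits, over $\phi\in\mathbb R$, $|\alpha|,|\beta|\le\pi$ and $\tau>-1$. The
limiting amplitude is bounded on this domain, and Lemma~\ref{l:Delta}(a) passes
to the limit. So the region $|\theta|>r^{-2/5}$ contributes
$O(\exp(-\Omega(r^{1/5})))$, and Lemma~\ref{l:Laplace} gives
\[
I_r=(2\pi/r)^2\big(1+b_1^*(0)/r+O(r^{-2})\big).
\]
On the other hand, $I_r$ can be evaluated exactly from
\begin{gather*}
[s^rt^r]\,\frac{3(\xi-2s)(\xi-2t)}{\xi\,(\xi-s-t)^{r+1}}
=\frac{(3r)!}{r!^3}\,\frac{r+1}{3r-1}\,\xi^{-3r},\\
\int_{\mathbb R}e^{-\ii r\phi}\xi^{-3r}\,d\phi=\frac{2\pi e^{-3r}r^{3r-1}}{(3r-1)!},
\qquad
\int_{-1}^\infty(1+\tau)^re^{-r\tau}\,d\tau=\frac{r!\,e^r}{r^{r+1}}.
\end{gather*}
The result is
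\[
I_r=\Big(\frac{2\pi}r\Big)^2\frac{3(r+1)}{(3r-1)\St(r)^2}
=\Big(\frac{2\pi}r\Big)^2\Big(1+\frac7{6r}+O(r^{-2})\Big).
\]
Hence $a_1(0)=7/6-106/27=-149/54$.
\end{pf}

\section{Denser case and completion of the proof}\label{s:dense}

It remains to allow arbitrarily large $c$, and to remove the powers of $c$ from
the error in Proposition~\ref{p:moderate}.

\begin{lem}\label{l:dense}
Fix $K\ge1$. If $c\ge(4K+4)\log n$ and $m\le n^2$, then
$S(n,m)=M(1+O(r^{-K}))$.
\end{lem}

\begin{pf}
In a uniformly random digraph with $m$ arcs, a given set of $\nu$ vertices has
no outgoing arc with probability at most $(1-m/n^2)^{\nu(n-\nu)}$. So the
digraph fails to be strongly connected with probability at most
$2\sum_{\nu\ge1}(ne^{-c/2})^\nu=O(n^{-2K})$. Also $p\le e^{1-c}$ and
$c^2-\la^2\le2c^2p$, so~\eqref{eq:M} gives
$M=\binom{n^2}m(1+O(n^2e^{-c}))$. The lemma follows since $r\le n^2$.
\end{pf}

\begin{lem}\label{l:decay}
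For $j\ge1$ we have $a_j(\la)=O(\la^{O(1)}e^{-\la})$ as $\la\to\infty$.
\end{lem}

\begin{pf}
Suppose that $j\ge1$ is the least index for which this fails. A nonzero element
of $\Q(\la,e^\la)$ is asymptotic to $C\la^se^{t\la}$, for some $C\ne0$ and
integers $s,t$. For $a_j$ we must have $t\ge0$, so $|a_j(\la)|\ge\la^{-O(1)}$
for large $\la$.

Take $c=\lceil(4j+8)\log n\rceil$. Lemma~\ref{l:dense} gives
$S(n,m)/M=1+O(r^{-j-1})$. By the choice of $j$, we also have
$a_i(\la)=O(r^{-j-1})$ for $1\le i<j$. Proposition~\ref{p:moderate} with
$K=j+1$ now gives $a_j(\la)=O(c^{O(1)}/r)$. As $\la\le c=O(\log n)$ and
$r\ge n$, this is a contradiction.
\end{pf}

\begin{proof}[\bf Proof of Theorems~\ref{t:main} and~\ref{t:excess}]
The stated properties of $a_j$ are in Proposition~\ref{p:level} and
Lemmas~\ref{l:a1} and~\ref{l:decay}. Those of $w_r$ and $f_j$ follow from
Lemmas~\ref{l:heart} and~\ref{l:match}. In particular each $a_j$ is bounded.
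Together with analyticity at $0$, this gives
\begin{equation}\label{eq:Taylor}
a_j(\la)=\sum_{i<I}a_{i,j}\,\ka^i+O(\ka^I)
\end{equation}
for fixed $I$ and all $0<\ka<1$. Hence each $g_j$ is bounded.

By Section~\ref{s:sparse} we may assume that $m<r^5$. If $c\ge(4K+4)\log n$,
then~\eqref{eq:excess} follows from Lemmas~\ref{l:dense} and~\ref{l:decay}.
Otherwise we are in $\cR(4K+4)$. There~\eqref{eq:excess} follows from
Proposition~\ref{p:moderate} with $K+1$ terms, because $a_K$ is bounded and
$c^{O(1)}=o(r)$. This proves Theorem~\ref{t:excess}.

Finally, use~\eqref{eq:excess} and Lemma~\ref{l:match}, each with $5K$ terms,
in~\eqref{eq:CK}. This gives
\[
\frac{S(n,m)}M-C_K=\sum_{K\le j<5K}r^{-j}
\Bigg(a_j(\la)-\sum_{i<K}a_{i,j}\,\ka^i\Bigg)+O(r^{-5K}).
\]
By~\eqref{eq:Taylor} and $m<r^5$, the right side is $O(m^{-K})$. This proves
Theorem~\ref{t:main}.
\end{proof}

\section{Loop-free case}\label{s:loopfree}

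\begin{proof}[\bf Proof of Theorem~\ref{t:loopfree}]
Let $S$, $W_k$ and $D_J$ now count loop-free digraphs, and let $M$ be as in the
theorem. Multiply $M_0$ and $M_1$ by $e^{-\la^2/c}$. We go through the changes
in order.

We now have $W_0(x)=-\log(1-x)-x$. In Lemma~\ref{l:heart}, the marked arcs may
not be loops. This preserves the bounds and the equality
$\sigma_{r,2r,0}=\sigma_r$.

In Lemma~\ref{l:exact}, the $n_0$ loops at vertices of $X_0$ are unavailable.
So $ze^{u+v}$ becomes $ze^{u+v-y}$ in~\eqref{eq:gf}, and the lemma holds with
an extra factor $\exp(-xe^{u+v}h(-y))$ in $Q$. Together with the change in
$W_0$, this multiplies $Q$ by $e^P$, where
\[
P=xh(y)(e^u+e^v-1)-xe^{u+v}h(-y).
\]
In Lemma~\ref{l:convert}, $i^l$ becomes $(n+i)^l$. The term $l=1$ increases
by~$c$, which cancels against the new factors in $M$ and $M_0$. The $l$th term
is at most $(2c)^{l+1}n^{1-l}$, so the conclusions stand.

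On the first polydisc in the proof of Proposition~\ref{p:level} we have
$P=O(c)$, which is absorbed in $\Lambda$. On the polydisc of Step~3, $P$ is
within $O(1)$ of its value $-c(1-p)^2=-\la^2/c$ at the origin, and its Taylor
coefficients lie in $\Q(\la,e^\la)$. So $\cA_0$ gains the factor
$e^{-\la^2/c}$ and the proposition holds. As $\la\to0$, $P$ tends to $0$
uniformly on this polydisc, so Lemma~\ref{l:a1} is unaffected.

The bounds on $B(\nu,\mu)$ in Section~\ref{s:moderate} cover all dicores, and
hence the loop-free ones. The quantity $M_0$ has decreased by a factor of at
most $e^c\le r^{A^2}$. Thus Proposition~\ref{p:moderate} follows on increasing
$J$ by $2A^2$.

In Lemma~\ref{l:inner}, $F_2$ gains the term $-\la^2/c$. This vanishes at
$\ka=0$, so $w_r$ is unchanged. In Lemma~\ref{l:dense} the arc density rises to
$m/(n^2-n)$, so the union bound still applies, and
$M=\binom{n^2-n}{m}(1+O(n^2e^{-c}))$. The remaining arguments use only these
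results.
\end{proof}

\end{document}
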